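# THE PRISMATIC HKR THEOREM VIA DE RHAM–WITT COMPLEXES OVER A BASE

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [Mao24b], Mao proved an HKR theorem for topological Hochschild homology relative to the Witt vector Tambara functor: on smooth algebras, its fixed points compute the de Rham–Witt complex of Langer–Zink.

We extend this theorem to every cyclonic base, by constructing a de Rham–Witt complex relative to the base. For the base attached to a prism $(A,I)$ whose Frobenius twists are bounded prisms, we identify this complex with prismatic cohomology modulo $I\varphi(I)\cdots\varphi^{r-1}(I)$. This proves, at all primes, the HKR theorem for prismatic Hochschild homology conjectured in [Mao24a]. It also gives the de Rham–Witt comparison over imperfect prisms that was left open by Molokov. A filtered version holds for all bounded prisms and all $p$-complete animated algebras.

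## 1. Introduction

Let $k$ be a commutative ring and $R$ a smooth $k$-algebra. The Hochschild–Kostant–Rosenberg theorem identifies $\mathrm{HH}_n(R/k)$ with $\Omega^n_{R/k}$. Fix a prime $p$. When $k$ is a perfect field of characteristic $p$, Hesselholt [Hes96] showed that the genuine fixed points of $\mathrm{THH}(R)$ are governed in a similar way by Illusie's de Rham–Witt complex. Mao found a relative form of this result [Mao24b, Prop 1.4]: for any $k$, there is an isomorphism

$$\pi_n\big(\mathrm{THH}(R)\otimes_{\mathrm{THH}(k)}\underline W(k)\big)^{C_{p^{r-1}}}\cong W_r\Omega^n_{R/k}, \tag{1.1}$$

where the right hand side is the complex of Langer–Zink [LZ04]. On the left hand side, one can replace $\underline W(k)$ by other bases.

**Definition 1.1.** A *cyclonic base* over $k$ is a commutative $\mathrm{THH}(k)$-algebra $B$ in $p$-cyclonic spectra. We write $\mathrm{THH}(R/B):=\mathrm{THH}(R)\otimes_{\mathrm{THH}(k)}B$.

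Important examples come from prisms. For a prism $(A,I)$, put $\bar A:=A/I$ and $I_r:=I\varphi(I)\cdots\varphi^{r-1}(I)A$. When $(A,I)$ is transversal, Sulyma [Sul23] assembled the rings $A/I_r$ into a Tambara functor $\underline A$, which is a cyclonic base over $\bar A$. Two problems arise here.

1. In [Mao24a], Mao introduced the *prismatic Hochschild homology* $\mathrm{HH}^\Delta(R/A)=\mathrm{THH}(R/\underline A)$. He conjectured an HKR theorem relating its fixed points to the prismatic cohomology $\Delta_{R/A}$ of a $p$-completely smooth algebra, and sketched a proof for completed polynomial algebras.

2. For perfect transversal prisms, Molokov [Mol20], building on [BMS18, Thm 11.1], identified $H^*(\Delta_{R/A}\otimes^{\mathbb L}_AA/I_r)$ with completed Langer–Zink forms. He asked whether a base change of these forms gives the answer over other prisms. He reports Scholze's observation that it does not, computes the groups for polynomial algebras, and leaves open what should replace the forms.

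This article solves both problems through a generalization of (1.1). The groups $\pi_*B^{C_{p^{r-1}}}$, with their product and operators $F,V,d$, form a structure $\pi(B)$ that we call a *Witt system*. Given a Witt system $T$ over $k$, we define $W_r\Omega^*_{R/T}$ by freely adjoining the Witt vectors of $R$ to $T$ (Definition 2.2). Restriction maps are not part of the structure, since a general base has none.

**Theorem 1.2. (Theorem 3.4)** *For every cyclonic base $B$ over $k$ and every smooth $k$-algebra $R$, there are natural isomorphisms*
$$W_r\Omega^n_{R/\pi(B)}\xrightarrow{\ \cong\ }\pi_n\mathrm{THH}(R/B)^{C_{p^{r-1}}}$$
*compatible with products, $F$, $V$ and $d$.*

The base need not be discrete or connective, and it need not carry norms or a pre-cyclotomic structure. The case $B=\underline W(k)$ is (1.1), by Example 2.6.

We call a prism *$\varphi$-bounded* if $(A,\varphi^i(I)A)$ is a bounded prism for every $i\geq0$. Transversal, crystalline and perfect prisms are $\varphi$-bounded, and the base $\underline A$ extends to this class. Our main result is the following.

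**Theorem 1.3. (Theorem 5.6 and Corollary 5.7)** *Let $(A,I)$ be a $\varphi$-bounded prism and $R$ a $p$-completely smooth $\bar A$-algebra. There are natural isomorphisms*
$$\pi_n\Big(\big(\mathrm{HH}^\Delta(R/A)^{C_{p^{r-1}}}\big)^\wedge_p\Big)\xleftarrow{\ \cong\ }\big(W_r\Omega^n_{R/\underline A}\big)^\wedge_p\xrightarrow{\ \cong\ }H^n\big(\Delta_{R/A}\otimes^{\mathbb L}_AI_r^n/I_r^{n+1}\big)$$
*compatible with products, $F$ and $V$. The circle action on the left corresponds to the Bockstein on the right. The resulting cochain complex represents $((\varphi^r)^*\Delta_{R/A})^\wedge_{(p,I)}\otimes^{\mathbb L}_AA/I_r$.*

For transversal prisms, the composite isomorphism is the conjectured prismatic HKR theorem. The second isomorphism supplies the replacement sought by Molokov.

The hypothesis on the prism cannot be dropped: among noetherian prisms it is necessary (Remark 6.4). What holds in general is a comparison of graded pieces. Write $\mathcal I_r:=I\otimes\varphi^*I\otimes\cdots\otimes(\varphi^{r-1})^*I$, and let $A/^{\mathbb L}\mathcal I_r$ be the cofiber of $\mathcal I_r\to A$.

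**Theorem 1.4. (Construction 6.2 and Theorem 6.3)** *Prismatic Hochschild homology extends to all bounded prisms. For every $p$-complete animated $\bar A$-algebra $R$, there are an HKR filtration on $(\mathrm{HH}^\Delta(R/A)^{C_{p^{r-1}}})^\wedge_p$ and a conjugate filtration on $\Delta_{R/A}\otimes_A^{\mathbb L}A/^{\mathbb L}\mathcal I_r$, with*
$$\mathrm{gr}^n_{\mathrm{HKR}}\simeq\mathrm{gr}_n^{\mathrm{conj}}\otimes_A\mathcal I_r^{\otimes n}[2n].$$
*In the situation of Theorem 1.3, both are the Postnikov filtration.*

The proof of Theorem 1.2 adjoins one variable at a time and then passes to étale algebras. This is the method of [Hes96] and [HM04, Thms B and C] (see [Cos08] for $p=2$), which treat absolute $\mathrm{THH}$. The idea of defining a de Rham–Witt complex without restriction maps is taken from Wagner's $q$-de Rham–Witt complexes [Wag24]. Operators $F,V,d$ on cohomology groups are constructed as in [IR83] and [BMS18, §11].

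The key step for Theorem 1.3 is to show that prismatic cohomology obeys the same one-variable formula as $\mathrm{THH}$. We deduce this from a decomposition of $\Delta_{\bar A[x]/A}$ by Teichmüller classes (Lemma 5.4). It rests on the Hodge–Tate comparison, and needs no reduction to perfect prisms.

**Notation.** Rings are commutative, and $r$ is a positive integer. We write $\mathrm{Sp}^{g_pB\mathbb T}$ for the $\infty$-category of $p$-cyclonic spectra [BG16]. Completions of spectra and complexes are derived, while completions of abelian groups are classical.

## 2. De Rham–Witt complexes over a base

In this section, we define $W_r\Omega^*_{R/T}$ and find generators for it after a polynomial or an étale extension.

**Definition 2.1.** A *Witt system* $E$ is a sequence $(E_r^*)_{r\geq1}$ of $\mathbb Z$-graded, graded-commutative rings with the following data: elements $\eta\in E^1_r$, graded ring maps $F\colon E_{r+1}\to E_r$, graded additive maps $V\colon E_r\to E_{r+1}$, and graded derivations $d\colon E_r\to E_r$ of degree $1$. They are required to satisfy
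$$\begin{gathered}2\eta=0,\qquad F\eta=\eta,\qquad d\eta=0,\qquad dd=\eta d,\\ FV=p,\qquad FdV=d+(p-1)\eta,\qquad V(F(a)b)=aV(b).\end{gathered}\tag{2.1}$$
A Witt system *over a ring $R$* has in addition ring maps $\lambda\colon W_r(R)\to E_r^0$ commuting with $F$ and $V$, such that for every $x\in R$ the elements $X=\lambda[x]$ satisfy
$$FdX=X^{p-1}dX,\qquad dX\,dX=\eta X\,dX.\tag{2.2}$$

In our applications to Witt vectors and prisms, $\eta=0$. Applying $d$ to $V(1)V(a)=pV(a)$, and $Fd$ to $VF(a)=V(1)a$, we get
$$Vd=p\,dV,\qquad dF=p\,Fd.\tag{2.3}$$

**Definition 2.2.** Let $T$ be a Witt system over $k$, and $R$ a $k$-algebra. The *de Rham–Witt complex of $R$ relative to $T$*, denoted by $W_\bullet\Omega^*_{R/T}$, is the initial Witt system over $R$ equipped with a map from $T$ of Witt systems over $k$.

It exists because the axioms are equational. By initiality, it has no proper Witt subsystem containing the images of $T$ and $\lambda$. Note that $W_\bullet\Omega_{k/T}=T$.

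*Construction* 2.3. Let $D\to E$ be a map of Witt systems, with $E$ over $R[x]$, and put $X=\lambda[x]$. Fix $r$. For every integer $m\geq1$, called the *weight*, write
$$m/p^{r-1}=j/p^s$$
in lowest terms, so that $0\leq s<r$. Choose integers $\alpha,\beta$ with $\alpha j+\beta p^s=1$, taking $(\alpha,\beta)=(0,1)$ if $s=0$. For $a\in D_{r-s}$, define elements of $E_r$ by
$$v(a)=V^s(X^ja),\qquad u(a)=dv(a),\qquad w(a)=V^s(X^{j-1}dX\,a),\qquad e(a)=\alpha u(a)+\beta w(a).$$
By (2.3), we have $p^su(a)=jw(a)+v(da)$. Hence
$$je(a)=u(a)-\beta v(da),\qquad p^se(a)=w(a)+\alpha v(da).\tag{2.4}$$
The given map and the pairs $(v,e)$ define a map
$$\Theta\colon D_r^n\oplus\bigoplus_{m\geq1}\big(D^n_{r-s}\oplus D^{n-1}_{r-s}\big)\longrightarrow E^n_r,$$
which is natural in $D\to E$.

**Lemma 2.4.** *For $D=W_\bullet\Omega_{R/T}$ and $E=W_\bullet\Omega_{R[x]/T}$, the map $\Theta$ is surjective.*

*Proof.* Let $Q_r\subseteq E_r$ be spanned by the $X^ja$ and $X^jdX\,a$, for $j\geq0$ and $a\in D_r$. By (2.1) and (2.2), these are subrings, stable under $d$ and $F$. Put
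$$P_r=\sum_{0\leq s<r}\big(V^sQ_{r-s}+dV^sQ_{r-s}\big).$$
We first show that $P=E$. The projection formula and the Leibniz rule give $Q\cdot P\subseteq P$. As $\eta\in Q$, the formulas for $dd$, $FV$, $FdV$ and $Vd$ then show that $P$ is stable under $d$, $F$ and $V$. For $q\in Q$ and $b\in P$, the elements
$$V^s(q)b=V^s(qF^sb),\qquad dV^s(q)\,b=d(V^s(q)b)\pm V^s(q)\,db$$
lie in $P$. Thus $P$ is a Witt subsystem, and it contains the image of $T$. It also contains the image of $\lambda$, since $W_r(R[x])$ is spanned by the $V^s[cx^j]$ with $c\in R$. Therefore $P=E$.

It follows that $E_r$ is spanned by the elements $V^s(X^ja)$ for $j\geq0$, the elements $V^s(X^{j-1}dX\,a)$ for $j\geq1$, and their differentials. If $s>0$ and $p\mid j$, we can lower $s$:
$$V^s(X^ja)=V^{s-1}(X^{j/p}Va),\qquad V^s(X^{j-1}dX\,a)=V^{s-1}(X^{j/p-1}dX\,Va).$$
So $E_r$ is spanned by the image of $D_r$ and the elements $v(a),u(a),w(a),dw(a)$ of all weights. The first three lie in the image of $\Theta$ by (2.4). For the last, (2.1)–(2.3) give
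$$p^s\,dw(a)=w(j\eta a-da),\qquad j\,dw(a)=u(p^s\eta a-da).$$
Since $j$ and $p^s$ are coprime, $dw(a)$ lies in the image too. □

Let $R\to R'$ be étale. By [Bor11a, Thm B] and [Bor11b, 15.4], the map $W_r(R)\to W_r(R')$ is étale, and
$$W_{r+1}(R')\otimes_{W_{r+1}(R),F}W_r(R)\xrightarrow{\ \cong\ }W_r(R').\tag{2.5}$$

**Lemma 2.5.** *For an étale map $R\to R'$ of $k$-algebras, the map $W_r(R')\otimes_{W_r(R)}W_r\Omega_{R/T}\to W_r\Omega_{R'/T}$ is surjective.*

*Proof.* The images are subrings, stable under $F$, and they contain the images of $T$ and $\lambda$. They are stable under $d$ because $\Omega^1_{W_r(R')/W_r(R)}=0$. By (2.5), they are spanned by elements $F(c)a$ with $c\in W_{r+1}(R')$ and $a\in W_r\Omega_{R/T}$. Since $V(F(c)a)=cV(a)$, they are stable under $V$. □

*Example* 2.6. Let $T=\underline W(k)$, concentrated in degree $0$. Then $U=W_\bullet\Omega_{R/T}$ is the Langer–Zink complex, that is, the initial $F$-$V$-procomplex in the sense of [BMS18, Def 10.5].

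Indeed, the products $a_0\,da_1\cdots da_n$ with $a_i\in W_r(R)$ span $U_r$. Their span is stable under $V$ because $V(a_0\,da_1\cdots da_n)=Va_0\,dVa_1\cdots dVa_n$, and under $F$ because $Fd([x]+Va)=[x]^{p-1}d[x]+da$. Lemma 2.4 gives $W_r\Omega^2_{k[x]/T}=0$. Hence $(da)^2=0$ for $a=V^s[x]$, and then for all $a\in W_r(R)$ by additivity. So $U_r$ is a strictly commutative differential graded algebra.

Put $U_0=0$. The restriction maps of Witt vectors make $(U_{r-1})_{r\geq 1}$ a Witt system over $R$ under $T$. Initiality gives maps $U_r\to U_{r-1}$, which make $U$ an $F$-$V$-procomplex. The unique map from $U$ to any other $F$-$V$-procomplex commutes with restriction, again by initiality.

## 3. The HKR theorem over a cyclonic base

In this section, we show that the two surjections of Section 2 have bijective counterparts in topology, and deduce Theorem 1.2.

Let $N$ be the cyclic bar construction of the monoid $\{1,x,x^2,\dots\}$. It is a disjoint union of weight components $N_m$, where $N_0$ is a point and $N_m\simeq\mathbb T/C_m$ equivariantly for $m\geq1$. Moreover, $\mathrm{THH}(R[x])\simeq N_+\otimes\mathrm{THH}(R)$. See [Hes96, §2.2] and [HM04, §3].

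*Construction* 3.1. Let $M$ be a commutative $\mathrm{THH}(R)$-algebra in $\mathrm{Sp}^{g_pB\mathbb T}$, and put $\pi(M)^n_r:=\pi_nM^{C_{p^{r-1}}}$. Let $F$ be the inclusion of fixed points, $V$ the transfer, and $\eta$ the Hopf class. Let $\sigma\in\pi_1\Sigma^\infty_+\mathbb T$ be the fundamental class with zero augmentation, and let $d$ be its action through $\mathbb T\cong\mathbb T/C_{p^{r-1}}$. Let $\lambda$ be induced by the isomorphism $W_r(R)\cong\pi_0\mathrm{THH}(R)^{C_{p^{r-1}}}$ of [HM97, Thm 3.3].

This is a Witt system over $R$. The identities (2.1) and the first identity in (2.2) are the standard ones of [Hes96, §§1.4–1.5]. For the second identity in (2.2), recall that $[x]$ is the image of $x$ under the equivariant ring map
$$\Sigma^\infty_+N\cong\Sigma^\infty_+N^{C_{p^{r-1}}}\longrightarrow\mathrm{THH}(R)^{C_{p^{r-1}}}.$$
In positive weights, $N$ is equivalent to its group completion $\mathbb Z\times\mathbb T$. There $dx=x\sigma$, and the identity follows from $\sigma^2=\eta\sigma$.

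**Lemma 3.2.** *For $M$ as above, the map $\Theta$ associated to $\pi(M)\to\pi(N_+\otimes M)$ is bijective.*

*Proof.* The map respects weights, and weight $0$ is clear. Fix $r$ and $m\geq1$. Put $G=C_{p^{r-1}}$, $H=G\cap C_m=C_{p^{r-s-1}}$ and $Y=\mathbb T/C_m$. We have to show that
$$(v,e)\colon\pi_nM^H\oplus\pi_{n-1}M^H\longrightarrow\pi_n(Y_+\otimes M)^G$$
is bijective. As $j$ and $p^s$ are coprime, we may check this after inverting each of them. By (2.4), it suffices to prove the following two claims.

*The map $(v,u)$ is bijective after inverting $j$.* The class $X^j$ is represented by a point of $Y=Y^H$. Its orbit map $f\colon Z=\mathbb T/H\to Y$ has degree $j$. For a subgroup of $G$, the fixed sets in $Z$ and $Y$ are either both empty or both the whole space. So $f$ is an equivalence of $G$-spectra after inverting $j$, and we may replace $Y$ by $Z$. Since $G/H$ acts freely on $Z$, the transfer and the shearing equivalence give $\mathbb T/G$-equivariant equivalences
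$$(Z_+\otimes M)^G\simeq(Z_+\otimes M^H)_{h(G/H)}\simeq(\mathbb T/G)_+\otimes M^H.$$
In the last term, the action is on the first factor only. The map $v$ becomes the inclusion at the identity of $\mathbb T/G$, so $(v,dv)$ is bijective.

*The map $(v,w)$ is bijective after inverting $p^s$.* For $g\in G/H$, the map $a\mapsto V^s([g]a)$ is the Wirthmüller isomorphism $\pi_*M^H\cong\pi_*((G/H)_+\otimes M)^G$. It does not depend on $g$, because $G/H$ acts on $M^H$ through the connected group $\mathbb T/H$. Now $Y$ has one orbit $G/H$ of $0$-cells and one of $1$-cells. The attaching map is $\gamma-1$ for a generator $\gamma$ of $G/H$, so it induces zero. We get an exact sequence
$$0\longrightarrow\pi_nM^H\xrightarrow{\ v\ }\pi_n(Y_+\otimes M)^G\xrightarrow{\ \partial\ }\pi_{n-1}M^H\longrightarrow0.$$
The class $X^{j-1}dX$ comes from an element $\omega\in\pi_1\Sigma^\infty_+Y^H$ with $j\omega=d(X^j)=f_*\sigma$. Hence $\omega$ lifts the fundamental class of $Y$ in homology, and collapsing the $0$-cells sends it to $\pm\sum_{g\in G/H}[g]$. It follows that $\partial w=\pm p^s$. □

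**Lemma 3.3.** *Let $R\to R'$ be étale, $G=C_{p^{r-1}}$, and $M$ a $\mathrm{THH}(R)$-module in $G$-spectra. Then*
$$W_r(R')\otimes_{W_r(R)}\pi_*M^G\xrightarrow{\ \cong\ }\pi_*\big(\mathrm{THH}(R')\otimes_{\mathrm{THH}(R)}M\big)^G.$$

*Proof.* The case $M=\mathrm{THH}(R)$ is [HLL20, Add 3.2]. Together with (2.5), it gives the case $M=(G/H)_+\otimes\mathrm{THH}(R)$ for every subgroup $H$. These modules generate, and both sides are homological functors of $M$ that preserve direct sums. □

**Theorem 3.4.** *Let $B$ be a cyclonic base over $k$, and $R$ a smooth $k$-algebra. Then the canonical map of Witt systems*
$$c_R\colon W_\bullet\Omega_{R/\pi(B)}\longrightarrow\pi(\mathrm{THH}(R/B))$$
*is an isomorphism.*

*Proof.* This is clear for $R=k$. Suppose that $c_R$ is an isomorphism. By Lemma 3.2, the composite of the surjection of Lemma 2.4 with $c_{R[x]}$ is bijective, so both maps are bijective. In the same way, Lemmas 2.5 and 3.3 show that $c_{R'}$ is bijective for $R'$ étale over $R$.

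This covers all étale algebras over finite polynomial algebras, and in particular all standard smooth algebras. Every smooth $k$-algebra is a retract of a standard smooth one [Sta, Tag 07CH], and a retract of an isomorphism is an isomorphism. □

*Remark* 3.5. The proof shows that, for $T=\pi(B)$ and $R$ smooth, the maps in Lemmas 2.4 and 2.5 are bijective.

## 4. Prisms as cyclonic bases

In this section, we attach a Witt system over $\bar A$ to every prism. The map $\lambda$ is due to Molokov [Mol20] and Sulyma [Sul23]. We give a construction suited to our needs.

Recall that a prism is *transversal* if $\bar A$ is $p$-torsion-free. We use the following results of Bhatt–Lurie.

- **(T1)** If $(A,I)$ is transversal, then $I_r$ is invertible and $A/I_r$ is $p$-torsion-free. The map $\varphi^r(I)A/I_{r+1}\to A/I_r$ is injective with image $(p)$. See [BL22, Lems 2.2.5 and 2.2.8].
- **(T2)** Every prism receives a map from a transversal prism. Two transversal prisms have a coproduct, which is transversal. See [BL22, §2.4].

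*Construction* 4.1. Let $(A,I)$ be transversal. By (T1), there is an element $\varpi_r\in\varphi^r(I)A$ with $\varpi_r\equiv p\bmod I_r$, unique modulo $I_{r+1}$. It generates $\varphi^r(I)A$ by Nakayama's lemma, so $I_{r+1}=\varpi_rI_r$.

For an arbitrary prism, let $\varpi_r$ be the image of this element under a map from a transversal prism. By (T2), its class modulo $I_{r+1}$ is independent of the choice, and hence natural. The projections $F\colon A/I_{r+1}\to A/I_r$ and the maps $V=\varpi_r\colon A/I_r\to A/I_{r+1}$ make $(A/I_r)_r$ a Witt system concentrated in degree $0$.

The $\delta$-structure gives a ring map $\langle-\rangle\colon A\to W(A)$. The ghost components of $\langle a\rangle$ are the $\varphi^n(a)$, and $F\langle a\rangle=\langle\varphi(a)\rangle$. Every element of $W_r(A)$ is uniquely of the form $\sum_{t<r}V^t\langle a_t\rangle$. We define an additive map
$$\lambda\colon W_r(A)\longrightarrow A/I_r,\qquad\sum_tV^t\langle a_t\rangle\longmapsto\sum_tV^t\big(\varphi^{r-1-t}(a_t)\big).$$

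**Lemma 4.2.** *The maps $\lambda$ are ring maps commuting with $F$ and $V$, and they factor through $W_r(\bar A)$. Moreover, for $a\in A$ and $0\leq i<r$,*
$$\lambda[a]\equiv\varphi^i(a)^{p^{r-1-i}}\mod\varphi^i(I)A.\tag{4.1}$$

*Proof.* Compatibility with $V$ holds by definition. Compatibility with $F$ follows from $F\langle a\rangle=\langle\varphi(a)\rangle$ and $FV=p$. Multiplicativity is clear on products $\langle a\rangle\langle b\rangle$. On products $cV(c')=V(F(c)c')$, it follows by induction on $r$.

Modulo $\varphi^i(I)A$, we have $\varpi_l\equiv p$ for $l>i$, and $\varpi_i\equiv0$ if $i\geq1$. So $\lambda(V^t\langle a\rangle)$ reduces to $p^t\varphi^{r-1-t}(a)$ if $t\leq r-1-i$, and to $0$ otherwise. In other words, $\lambda$ reduces to $\varphi^i$ applied to the ghost component of index $r-1-i$. This gives (4.1).

If $A$ is transversal, then $A/I_r\to\prod_{i<r}A/\varphi^i(I)A$ is injective by (T1), so $\lambda[y]=0$ for $y\in I$. In general, choose a map $(A_0,J)\to(A,I)$ from a transversal prism. As $I=JA$, the kernel of $W_r(A)\to W_r(\bar A)$ is spanned by the $V^t([y][a])$ with $y\in J$ and $a\in A$. These are killed by $\lambda$, by naturality. □

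**Definition 4.3.** A prism $(A,I)$ is *$\varphi$-bounded* if, for every $r$, the ideal $I_r$ is invertible and $A/I_r$ has bounded $p^\infty$-torsion.

Equivalently, every $(A,\varphi^i(I)A)$ is a bounded prism. Indeed, once the ideals are invertible, $I_i/I_{i+1}$ is an invertible $A/\varphi^i(I)A$-module.

*Construction* 4.4. A Witt system in degree $0$ is a commutative algebra in the heart of $\mathrm{Sp}^{g_pB\mathbb T}$. For a $\varphi$-bounded prism, we denote by $\underline A$ both the Witt system $(A/I_r)_r$ and this algebra. The maps
$$\mathrm{THH}(\bar A)\longrightarrow\tau_{\leq0}\mathrm{THH}(\bar A)=\underline W(\bar A)\xrightarrow{\ \lambda\ }\underline A$$
make it a cyclonic base over $\bar A$. We put $\mathrm{HH}^\Delta(R/A):=\mathrm{THH}(R/\underline A)$.

*Remark* 4.5. For transversal prisms, this is the base used in [Mao24a]. Sulyma's transfer and norm of $a\in A/I_r$ are characterized by their reductions modulo $I_r$ and $\varphi^r(I)A$, which are $(pa,0)$ and $(a^p,\varphi(a))$ respectively [Mao24a, Cons 2.3 and Rem 2.4]. So his transfer is $V$, and by (4.1) his iterated norm is $a\mapsto\lambda[a]$. These values determine the map from $\underline W(\bar A)$, and hence the map from $\mathrm{THH}(\bar A)$.

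## 5. The prismatic HKR theorem

In this section, we prove the analogues of Lemmas 3.2 and 3.3 for prismatic cohomology. Throughout, $(A,I)$ is $\varphi$-bounded. We use two elementary facts about completion.

- **(C1)** If each cohomology group of a complex $C$ has bounded $p^\infty$-torsion, then $H^n(C^\wedge_p)=H^n(C)^\wedge_p$, and this group again has bounded $p^\infty$-torsion.
- **(C2)** The ideal $I$ is nilpotent in $A/(p,I_r)$. Hence $p$-completion and $(p,I)$-completion agree on $D(A/I_r)$, and base change to $\bar A$ detects $p$-adic equivalences in $D(A/I_r)$.

*Construction* 5.1. For $C\in D(A)$ and $n\in\mathbb Z$, put
$$E^n_r(C):=H^n(C\otimes^{\mathbb L}_AI_r^n/I_r^{n+1}).$$
Represent $C$ by a K-flat complex of flat modules. A class is then represented by an element $c\in I_r^nC^n$ with $dc\in I_r^{n+1}C^{n+1}$. Since $I_{r+1}=\varpi_rI_r$ and $\varpi_r$ is a non-zero-divisor, the formulas
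$$d[c]=[dc],\qquad F[c]=[\varpi_r^{-n}c],\qquad V[c]=[\varpi_r^{n+1}c]$$
define natural maps $E^n_r\to E_r^{n+1}$, $E^n_{r+1}\to E^n_r$ and $E^n_r\to E^n_{r+1}$. They depend only on $\varpi_r$ modulo $I_{r+1}$.

We have $dd=0$, $FV=p$ and $FdV=d$. For the external products $E_r(C)\otimes E_r(C')\to E_r(C\otimes^{\mathbb L}_AC')$, the same formulas show that $d$ is a derivation, $F$ is multiplicative, and $V$ satisfies the projection formula. Thus $E(C)$ is a Witt system with $\eta=0$ whenever $C$ is a commutative algebra. For instance, $E(A)=\underline A$.

For $t\geq1$, let $K_t:=[A\hookrightarrow I_t^{-1}]$, in degrees $0$ and $1$. It is the dual of the perfect complex $A/I_t$. Write $\epsilon_0,\epsilon_1$ for the element $1$ in the two degrees, and put $\xi=[\epsilon_0]\in E_t^0(K_t)$. Evaluation at $\xi$ gives a bijection
$$\mathrm{Hom}_{D(A)}(K_t,C)\cong E^0_t(C).\tag{5.1}$$
These complexes will play the role of the orbits $\mathbb T/C_m$.

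**Lemma 5.2.** *For every $C\in D(A)$, the following maps to $E^n_r(K_t\otimes_AC)$ are bijective.*

1. *If $r\leq t$, the map $(a,b)\mapsto F^{t-r}(\xi)\,a+F^{t-r}(d\xi)\,b$ on $E^n_r(C)\oplus E_r^{n-1}(C)$.*
2. *If $r=t+s$ with $s>0$, the map $(a,b)\mapsto V^s(\xi a)+dV^s(\xi b)$ on $E^n_t(C)\oplus E_t^{n-1}(C)$.*

*Proof.* (1) Put $h=\varpi_r\cdots\varpi_{t-1}$, so that $I_t=hI_r$. The complex $K_t\otimes A/I_r$ has zero differential. The class $F^{t-r}\xi=[\epsilon_0]$ is a basis of its term in degree $0$. The class $F^{t-r}d\xi=[h^{-1}\epsilon_1]$ is a basis of its term in degree $1$, twisted by $I_r$. The claim follows.

(2) Put $g=\varpi_t\cdots\varpi_{r-1}$, so that $I_r=gI_t$. The complex $L=K_t\otimes I_r^n/I_r^{n+1}$ has cohomology
$$H^0(L)=g^{n+1}I_t^n/g^{n+1}I_t^{n+1},\qquad H^1(L)=g^nI_t^{n-1}/g^nI_t^n.$$
Tensor the triangle $H^0(L)\to L\to H^1(L)[-1]$ with $C$, and divide by the displayed powers of $g$. The long exact sequence contains
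$$E^n_t(C)\xrightarrow{\ a\mapsto V^s(\xi a)\ }E^n_r(K_t\otimes_AC)\xrightarrow{\ \partial\ }E^{n-1}_t(C).$$
The class $dV^s(\xi b)$ is represented by $g^n\epsilon_1\otimes b+g^n\epsilon_0\otimes db$, so $\partial\,dV^s(\xi b)=b$. Thus $\partial$ is split surjective for every $n$. The previous occurrence of $\partial$ in the long exact sequence is the twist by $I_r$ of the map $\partial$ for $n-1$, so it is surjective as well. Hence the first displayed map is injective. □

*Construction* 5.3. Let $R$ be a smooth or $p$-completely smooth $\bar A$-algebra. We write $\Delta_{R/A}$ for the prismatic cohomology of $R^\wedge_p$, and put $\mathcal E(R):=E(\Delta_{R/A})$. The Hodge–Tate comparison [BS22, Thm 6.3] identifies $(\mathcal E_1(R),d)$ with the $p$-completed de Rham complex of $R/\bar A$.

Let $A'$ range over the prismatic site of $R^\wedge_p$ relative to $A$. Then
$$\Delta_{R/A}\otimes^{\mathbb L}_AA/I_r\xrightarrow{\ \simeq\ }R\lim\nolimits_{A'}A'/I_rA'.$$
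Indeed, both sides are computed by a Čech–Alexander complex whose terms $A'$ are $(p,I)$-completely flat over $A$ [BS22, §4]. For such a term, $A'\otimes^{\mathbb L}_AA/I_r$ is $p$-complete and $p$-completely flat over a ring with bounded $p^\infty$-torsion. It is therefore discrete [BMS19, Lem 4.7].

The maps $W_r(R)\to W_r(A'/IA')\to A'/I_rA'$ of Lemma 4.2 now make $\Delta_{R/A}\otimes^{\mathbb L}_AA/I_r$ a commutative $W_r(R)$-algebra. They induce ring maps $\lambda\colon W_r(R)\to\mathcal E^0_r(R)$ commuting with $F$ and $V$. All of this is natural in $(A,I)$ and $R$.

Take $R=\bar A[x]$ and $X=\lambda[x]$. By (5.1), the unit and the classes $X^i\in\mathcal E^0_t(\bar A[x])$ define a map
$$\kappa\colon A\oplus\bigoplus_{t\geq1}\ \bigoplus_{i\geq1,\ p\nmid i}K_t\longrightarrow\Delta_{\bar A[x]/A}.$$

**Lemma 5.4.** *The map $\kappa$ is an equivalence after $(p,I)$-completion, and $X$ satisfies (2.2). Consequently, $\mathcal E(R)$ is a Witt system over $R$ under $\underline A$, for every $R$ as in Construction 5.3.*

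*Proof.* Suppose first that, for every $t$, the class $X\in\mathcal E_t^0(\bar A[x])$ satisfies
$$F^{t-1}dX=x^{p^{t-1}-1}dx.\tag{5.2}$$
By Lemma 5.2(1), the functor $E_1$ takes the source of $\kappa$ to a free $\bar A$-module. A basis is given by $1$ and the classes $F^{t-1}\xi$ and $F^{t-1}d\xi$ of each summand $(t,i)$. With $m=p^{t-1}i$, these map to $1$, $x^m$ and $ix^{m-1}dx$. They form a basis of $\Omega^*_{\bar A[x]/\bar A}$. By the Hodge–Tate comparison and (C1), $\kappa$ is an equivalence after completion.

Still assuming (5.2), apply Lemma 5.2 with $C=A$. Together with (C1) and (C2), it shows that $\mathcal E^2_r(\bar A[x])=0$, so $dX\,dX=0$. It also shows that $\mathcal E_r^1(\bar A[x])$ is a completed direct sum of modules $A/I_{\min(r,t)}$.

Now let $A$ be transversal. By (2.3),
$$p^{t-1}F^{t-1}dX=d\big(x^{p^{t-1}}\big)=p^{t-1}x^{p^{t-1}-1}dx.$$
Since $\mathcal E^1_1(\bar A[x])$ is $p$-torsion-free, (5.2) holds. The previous paragraph and (T1) then show that every $\mathcal E_r^1(\bar A[x])$ is $p$-torsion-free. We may therefore divide $pFdX=dFX=pX^{p-1}dX$ by $p$.

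For general $A$, the identity $FdX=X^{p-1}dX$ follows by naturality along a map from a transversal prism. Iterating it gives (5.2), so the first two paragraphs apply. The last assertion follows by naturality along the maps $\bar A[x]\to R$. □

The next lemma follows an argument in [Mol20, §3].

**Lemma 5.5.** *For an étale map $R\to R'$ of smooth $\bar A$-algebras, the map*
$$W_r(R')\otimes_{W_r(R)}\big(\Delta_{R/A}\otimes^{\mathbb L}_AA/I_r\big)\longrightarrow\Delta_{R'/A}\otimes^{\mathbb L}_AA/I_r$$
*is a $p$-adic equivalence.*

*Proof.* By (C2), we may base change along $A/I_r\to\bar A$. The ring $W_r(R)$ then acts through $F^{r-1}\colon W_r(R)\to R$. By (2.5), the map becomes $R'\otimes_R(\Delta_{R/A}\otimes^{\mathbb L}_A\bar A)\to\Delta_{R'/A}\otimes^{\mathbb L}_A\bar A$. This is a $p$-adic equivalence by the Hodge–Tate comparison. □

**Theorem 5.6.** *Let $R$ be a $p$-completely smooth $\bar A$-algebra. The maps given by Definition 2.2 induce isomorphisms*
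$$\pi_n\Big(\big(\mathrm{HH}^\Delta(R/A)^{C_{p^{r-1}}}\big)^\wedge_p\Big)\xleftarrow{\ \cong\ }\big(W_r\Omega^n_{R/\underline A}\big)^\wedge_p\xrightarrow{\ \cong\ }\mathcal E^n_r(R)$$
*of Witt systems over $R$ under $\underline A$. They are natural in $(A,I)$ and $R$.*

*Proof.* Write $U(S)=W_\bullet\Omega_{S/\underline A}$. We first prove the following statement for every smooth $\bar A$-algebra $S$.

$(*)$ Each $U^n_r(S)$ has bounded $p^\infty$-torsion, and the canonical map exhibits $\mathcal E^n_r(S)$ as its $p$-completion.

This is clear for $S=\bar A$. Assume it for some $S$.

*Polynomial extensions.* The Hodge–Tate comparison implies the Künneth formula for prismatic cohomology. So by Lemma 5.4, the map
$$\Big(A\oplus\bigoplus_{t,i}K_t\Big)\otimes_A\Delta_{S/A}\longrightarrow\Delta_{S[x]/A}$$
is an equivalence after $(p,I)$-completion. Apply $E^n_r$, and give the summand $(t,i)$ the weight $m=p^{t-1}i$. Lemma 5.2 identifies the left hand side with the source of $\Theta$ for $\mathcal E(S)\to\mathcal E(S[x])$.

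In weight $m$, the induced map is $(v,iw)$ if $t\geq r$, in which case $e=w$. It is $(v,u)$ if $t<r$, in which case $j=i$. Since $i$ is a unit, (2.4) shows that this map differs from $\Theta$ by an automorphism of the source. By (C1) and (C2), $\Theta$ exhibits $\mathcal E^n_r(S[x])$ as the completion of its source. The map $\Theta$ for $U$ is bijective by Remark 3.5. Comparing the two gives $(*)$ for $S[x]$.

*Étale extensions.* Let $S\to S'$ be étale. By Remark 3.5, $U^n_r(S')=W_r(S')\otimes_{W_r(S)}U_r^n(S)$, which has bounded $p^\infty$-torsion by flatness. By Lemma 5.5 and (C1), $\mathcal E^n_r(S')$ is the completion of $W_r(S')\otimes_{W_r(S)}\mathcal E^n_r(S)$. This gives $(*)$ for $S'$.

Since $(*)$ passes to retracts, it holds for all smooth $S$, as in Theorem 3.4.

*Completion.* Lift the smooth $\bar A/p$-algebra $R/p$ to a smooth $\bar A$-algebra $S$ [Sta, Tag 07M8]. By smoothness there is a map $S\to R$ lifting the identity of $R/p$, and it identifies $R$ with $S^\wedge_p$. Then $\mathcal E(R)=\mathcal E(S)$. Also, $\mathrm{THH}(S)\to\mathrm{THH}(R)$ is an equivalence modulo $p$, as one checks on geometric fixed points. By $(*)$, Theorem 3.4 and (C1), both outer terms of the statement are identified with $U^n_r(S)^\wedge_p$. These identifications factor through $U^n_r(R)^\wedge_p$.

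It remains to see that $U(S)^\wedge_p\to U(R)^\wedge_p$ is surjective. We have $[p^2]\in pW(\mathbb Z_p)$, by Dwork's lemma applied to the ghost vector $(p^{2p^n-1})_n$. Since $S/p^2=R/p^2$, the map $W_r(S)\to W_r(R)/p$ is therefore surjective. So the Witt subsystem $\mathrm{im}\,U(S)+pU(R)$ contains the images of $\underline A$ and $\lambda$, and it equals $U(R)$. A map that is surjective modulo $p$ is surjective on completions. □

**Corollary 5.7.** *Let $\Delta^{(i)}$ be the completed base change of $\Delta_{R/A}$ along $\varphi^i$. Then the cochain complex $\big(\pi_*((\mathrm{HH}^\Delta(R/A)^{C_{p^{r-1}}})^\wedge_p),d\big)$ represents $\Delta^{(r)}\otimes^{\mathbb L}_AA/I_r$.*

*Proof.* By Theorem 5.6, this is the Bockstein complex of $\Delta_{R/A}$ for $I_r$. That complex represents $L\eta_{I_r}\Delta_{R/A}\otimes_A^{\mathbb L}A/I_r$ [BMS18, Prop 6.12]. By base change, $\Delta^{(i)}$ is the prismatic cohomology of a $p$-completely smooth algebra over the bounded prism $(A,\varphi^i(I)A)$. So Frobenius gives $\Delta^{(i+1)}\simeq L\eta_{\varphi^i(I)A}\Delta^{(i)}$ [BS22, Thm 15.3]. Since $L\eta_JL\eta_{J'}\simeq L\eta_{JJ'}$ [BMS18, Lem 6.11], we get $\Delta^{(r)}\simeq L\eta_{I_r}\Delta_{R/A}$. □

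*Remark* 5.8. The complex $W_r\Omega_{R/\underline A}$ is not in general the base change of the Langer–Zink complex. Take $A=\mathbb Z_p[[z]]$, $\varphi(z)=z^p$, $I=(p)$ and $R=k[x]$, where $k=\bar A$. The weight $1$ summand of $W_2\Omega^0_{R/k}$ is $F_*k$. Its base change to $A/p^2$ is $k\otimes_{k^p}k$, which has rank $p$ over $k$. The weight $1$ summand of $W_2\Omega^0_{R/\underline A}$ is $k$.

## 6. Extension to all bounded prisms

In this section, we derive Theorem 5.6 in both the prism and the algebra. The conjugate filtration modulo $I_r$ has also been studied by Andriopoulos [And24]. As usual, we bound the size of all rings by a sufficiently large strong limit cardinal of uncountable cofinality.

Let $\mathcal P$ be the $\infty$-category of pairs $(A,R)$, where $(A,I)$ is a bounded prism and $R$ is a $p$-complete animated $\bar A$-algebra. Let $\mathcal S\subseteq\mathcal P$ be the full subcategory of pairs as in Theorem 5.6. Let $\mathcal S_0\subseteq\mathcal S$ consist of the pairs with $A$ transversal and $R$ a completed finite polynomial algebra.

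**Lemma 6.1.** *For $(A,R)\in\mathcal P$, the $\infty$-category $\mathcal C=(\mathcal S_0)_{/(A,R)}$ is sifted, and*
$$\operatorname*{colim}_{(A',R')\in\mathcal C}A'\simeq A,\qquad\operatorname*{colim}_{(A',R')\in\mathcal C}R'\simeq R$$
*as animated rings. The projection from $\mathcal C$ to the category of transversal prisms mapping to $A$ is cofinal.*

*Proof.* By (T2), $\mathcal C$ is nonempty and has binary coproducts: take the coproduct of the prisms and the disjoint union of the variables. So it is sifted.

Fix an object $c=(A_0,\bar A_0)$ of $\mathcal C$. The functor $\mathcal C_{c/}\to\mathcal C$ is a right adjoint, hence cofinal. On $\mathcal P_{c/}$, the underlying anima of $A'$ and of $R'$ are corepresented by objects of $(\mathcal S_0)_{c/}$. For $A'$, take the completed free $\delta$-algebra $A_0\{y\}^\wedge$ with no polynomial variables. For $R'$, take $(A_0,\bar A_0[y]^\wedge_p)$. Both functors are therefore left Kan extended from $(\mathcal S_0)_{c/}$. Sifted colimits of animated rings are computed on underlying anima, which proves the two formulas.

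Finally, the projection has the left adjoint $A'\mapsto(A',\bar A')$, so it is cofinal. □

*Construction* 6.2. For a bounded prism $(A,I)$, put $\underline A:=\operatorname{colim}\underline{A'}$, where $A'$ ranges over the transversal prisms mapping to $A$. By Lemma 6.1, this is a commutative algebra over $\operatorname{colim}\mathrm{THH}(\bar A')=\mathrm{THH}(\bar A)$, and
$$\underline A^{C_{p^{r-1}}}\simeq A/^{\mathbb L}\mathcal I_r.$$
For $\varphi$-bounded prisms, it agrees with Construction 4.4, by the naturality of Construction 4.1. We again put $\mathrm{HH}^\Delta(R/A):=\mathrm{THH}(R/\underline A)$.

Let $\Delta_{R/A}$ now denote derived prismatic cohomology. Its reduction modulo $I$ has an exhaustive filtration with graded pieces $(\wedge^nL_{R/\bar A})^\wedge_p\{-n\}[-n]$ [BS22, Cons 7.6].

**Theorem 6.3.** *For $(A,R)\in\mathcal P$, consider the $p$-complete $A$-modules*
$$\Phi(A,R)=\big(\mathrm{HH}^\Delta(R/A)^{C_{p^{r-1}}}\big)^\wedge_p,\qquad\Psi(A,R)=\Delta_{R/A}\otimes_A^{\mathbb L}A/^{\mathbb L}\mathcal I_r.$$
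*There are a complete decreasing $\mathbb N$-indexed filtration $\mathrm{Fil}_{\mathrm{HKR}}$ on $\Phi$, an exhaustive increasing filtration $\mathrm{Fil}^{\mathrm{conj}}$ on $\Psi$, and equivalences*
$$\mathrm{gr}^n_{\mathrm{HKR}}\Phi\simeq\mathrm{gr}_n^{\mathrm{conj}}\Psi\otimes_A\mathcal I_r^{\otimes n}[2n],$$
*all functorial in $(A,R)$. On $\mathcal S$, the filtrations are the Postnikov filtrations, and the equivalences are those of Theorem 5.6.*

*Proof.* All colimits below are $p$-completed. We first claim that $\Phi(A,R)$ and $\Psi(A,R)$ are the colimits of $\Phi$ and $\Psi$ over $\mathcal C$. For $\Phi$, this follows from Lemma 6.1, because $\mathrm{THH}$, relative tensor products and genuine fixed points preserve sifted colimits. For $\Psi$, restrict to $\mathcal C_{c/}$ and use (C2) for $A_0$ to reduce to $r=1$. The claim then follows from Lemma 6.1 and the filtration recalled above, since wedge powers of the cotangent complex preserve sifted colimits of ring maps.

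As $\mathcal C$ is sifted and $\operatorname{colim}A'=A$, it follows that
$$\Phi(A,R)\simeq\operatorname*{colim}_{(A',R')\in\mathcal C}A\otimes^{\mathbb L}_{A'}\Phi(A',R'),$$
and likewise for $\Psi$. In other words, $\Phi$ and $\Psi$ are left Kan extended from $\mathcal S_0$, relative to the coCartesian fibration of $p$-complete modules over $\mathcal P$. By transitivity of relative Kan extensions [Lur09, Prop 4.3.2.8], they are also left Kan extended from $\mathcal S$.

Define $\mathrm{Fil}^n_{\mathrm{HKR}}$ and $\mathrm{Fil}_n^{\mathrm{conj}}$ as the relative left Kan extensions from $\mathcal S$ of $\tau_{\geq n}\Phi$ and $\tau^{\leq n}\Psi$. The first filtration is complete because its $n$-th step is $n$-connective. The second is exhaustive because colimits commute with each other. On $\mathcal S$, the graded pieces are $(\pi_n\Phi)[n]$ and $(H^n\Psi)[-n]$, and Theorem 5.6 gives the required natural equivalence. It extends to $\mathcal P$, since $\mathcal I_r$ commutes with base change of prisms. □

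*Remark* 6.4. For $R=\bar A$, we have $\pi_1\Phi=\ker(\mathcal I_r\to A)$ and $H^1\Psi=0$. So the isomorphism between the outer terms of Theorem 5.6 forces every $I_r$ to be invertible. In particular, a noetherian prism satisfies this HKR theorem if and only if it is $\varphi$-bounded. The condition can fail. An example is
$$A=\mathbb Z_p[[z]][\varepsilon]/(\varepsilon^2,(z^p-p)\varepsilon),\qquad\varphi(z)=z^p,\quad\varphi(\varepsilon)=0,\quad I=(z-p),$$
in which $\varphi(z-p)$ is a zero-divisor.
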